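\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\e{\mathbf{e}}
\newcommand\vo{\mathbf{o}}
\newcommand\vc{\mathbf{c}}
\newcommand\dP{\mathbf{P}}
\newcommand\Ord{\mathcal{O}}
\newcommand\Ch{\mathcal{C}}
\newcommand\Birk{\mathcal{J}}
\newcommand\Df{\mathsf{D}}
\newcommand\Dni{\Delta^{\mathrm{ni}}}
\newcommand\Dr{\Delta^{\mathrm{r}}}
\newcommand\Pbot{\widehat{0}}
\newcommand\Ptop{\widehat{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Dn}{Dn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Transfers and face numbers of double poset polytopes}
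\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chappell, Friedl, and Sanyal (2017) attached a double order polytope and a
double chain polytope to a set with two partial orders. They related the two by
a transfer map, provided that the orders have a common linear extension. We
remove this hypothesis. For every double poset, the transfer map identifies the
double order polytope with an explicit subcomplex of the canonical
triangulation of the double chain polytope. This gives a volume formula and an
inequality of $h^*$-vectors, with equality exactly in the case known before.

For $n \ge 2$ elements, the toric ideal has a Gr\"obner basis of degree at most
$\lfloor n/2\rfloor+1$. The bound is optimal for odd $n$, and the extremal
examples disprove a conjecture of Hibi and Matsuda.

Finally, we settle the conjecture of Chappell, Friedl, and Sanyal on the face
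numbers of the two polytopes. It is true for faces of dimension at most two and
false, by an exponential factor, in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(P,\preceq)$ be a poset with $n\ge1$ elements and let $\Birk(P)$ be the set
of its \Defn{filters}, that is, its upward closed subsets. Stanley's
\Defn{order polytope} $\Ord(P)$ and \Defn{chain polytope}
$\Ch(P)$~\cite{Stanley} are the convex hulls in $\R^P$ of the indicator vectors
$\1_J$ and $\1_{\min J}$, respectively, for $J\in\Birk(P)$. The chains in
$\Birk(P)$ form a unimodular triangulation of both. The resulting piecewise
linear homeomorphism $\psi_P:\Ch(P)\to\Ord(P)$ is given by
\[
  (\psi_Pg)(b) \ = \ \max\{g(a_1)+\dots+g(a_k) : a_1\prec\dots\prec a_k\preceq b\}.
\]

A \Defn{double poset} $\dP=(P,\preceq_+,\preceq_-)$, in the sense of Malvenuto
and Reutenauer~\cite{MR}, consists of two posets $P_+$ and $P_-$ on the same
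ground set. It is \Defn{compatible} if they have a common linear extension. Put
$\Birk(\dP):=\Birk(P_+)\uplus\Birk(P_-)$. For $\sigma=\pm$ and
$J\in\Birk(P_\sigma)$ let
\[
  \vo_J := (\sigma\1_J,\e_\sigma) \qquad\text{and}\qquad
  \vc_J := (\sigma\1_{\min J},\e_\sigma),
\]
where $\e_+,\e_-$ is the standard basis of $\R^2$. Chappell, Friedl, and
Sanyal~\cite{CFS} introduced the \Defn{double order polytope} and the
\Defn{double chain polytope}
\[
  \Ord(\dP) := \conv(\vo_J : J\in\Birk(\dP)), \qquad
  \Ch(\dP) := \conv(\vc_J : J\in\Birk(\dP)).
\]
Both have dimension $n+1$. We use the lattice $\Z^P\times\Z^2$. The map
$(\varphi,s_+,s_-)\mapsto(2\varphi,s_+-s_-)$ leads to the coordinates and the
affine lattice of~\cite{CFS}.

\subsection{Transfers without compatibility}
A \Defn{pair of chains} is a set $C=C_+\uplus C_-$, where $C_\sigma$ is a chain
in $\Birk(P_\sigma)$. It is \Defn{non-interfering} if
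$\min J_+\cap\min J_-=\emptyset$ for all $J_+\in C_+$ and $J_-\in C_-$.
By~\cite[Cor.~4.1]{CFS}, the complex $\Dni(\dP)$ of these pairs is a regular,
unimodular, and flag triangulation of $\Ch(\dP)$ for every $\dP$. Write $g^+$
and $g^-$ for the positive and negative part of $g\in\R^P$ and define the
\Defn{transfer map}
\[
  \Psi(g,s_+,s_-) \ := \ \bigl(\psi_{P_+}(g^+)-\psi_{P_-}(g^-),\,s_+,\,s_-\bigr).
\]
For compatible $\dP$, it is shown in~\cite[Thm.~4.3]{CFS} that $\Psi$ is a
lattice-preserving homeomorphism $\Ch(\dP)\to\Ord(\dP)$. Thus $\Dni(\dP)$
triangulates both polytopes and their Ehrhart polynomials agree.

Benjes~\cite{Benjes} determined the facets of $\Ord(\dP)$ without assuming
compatibility. In Section~\ref{sec:triang} we extend the transfer theorem to
the same generality. We single out a subcomplex $\Dr(\dP)\subseteq\Dni(\dP)$ of
\emph{rooted} pairs of chains and show that $\Psi$ carries it homeomorphically
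to a regular unimodular triangulation of $\Ord(\dP)$
(Theorem~\ref{thm:transfer}). It follows that
\[
  h^*_i(\Ord(\dP)) \ \le \ h^*_i(\Ch(\dP)) \qquad\text{for all } i,
\]
and equality for $i=2$ characterizes compatibility. Unimodular triangulations
of Cayley sums of two alcoved polytopes already appear
in~\cite[Lemma~4.15]{HPPS}, so we make no claim to the mere existence of one.
The contribution is the explicit complex and its position inside $\Ch(\dP)$.

\subsection{Toric ideals}
For compatible $\dP$, the toric ideal of $\Ord(\dP)$ has a quadratic Gr\"obner
basis~\cite[Thm.~5.2]{CFS}. Hibi and Matsuda~\cite{HM} proved the same for the
\Defn{twinned order polytope} $\conv(\Ord(P_+)\cup-\Ord(P_-))$. They conjectured
that its toric ideal is generated by quadrics for arbitrary $P_+$ and
$P_-$~\cite[Conj.~3.2]{HM}. In Section~\ref{sec:GB} we give a Gr\"obner basis
for every double order polytope and bound its degree by
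$\max(2,\lfloor n/2\rfloor+1)$. For odd $n\ge3$, two total orders force a
generator of this degree, for the double as well as for the twinned order
polytope. So the conjecture fails for $n=5$. The same examples show that
flagness is lost without compatibility, whichever triangulation is used.

\subsection{Face numbers}
Let $f_i$ denote the number of $i$-dimensional faces. Hibi and Li~\cite{HL}
conjectured that $f_i(\Ord(P))\le f_i(\Ch(P))$. Equality holds for
$i=0$~\cite{Stanley} and $i=1$~\cite{HLSS}. The case $i=2$ is due to
Freij-Hollanti, Lundstr\"om, and Mori~\cite{FLM}, and Fourier~\cite{Fourier}
recently proved the inequality for all $i$. For the double poset
$\dP_\circ=(P,\preceq,\preceq)$, Conjecture~1 of~\cite{CFS} asserts that
\begin{equation}\label{eqn:conj}
  f_i(\Ord(\dP_\circ)) \ \le \ f_i(\Ch(\dP_\circ)) \qquad\text{for } 0\le i\le n.
\end{equation}
In Section~\ref{sec:faces} we show that, for a given $i$, this holds for all
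posets if and only if $i\le2$. Even the total number of faces of
$\Ord(\dP_\circ)$ can exceed that of $\Ch(\dP_\circ)$. The positive part uses
the chain--order polytopes of Fang and Fourier~\cite{FF} and changes one
coordinate at a time, as in~\cite{Fourier}.

\section{Triangulations and transfers}\label{sec:triang}

\subsection{Rooted pairs}
A \Defn{monotone pair} $f=(f_+,f_-)$ consists of order preserving maps
$f_\sigma:P_\sigma\to\R_{\ge0}$. Its \Defn{difference} is $f_+-f_-$. Adjoin an
element $\Pbot$ that is least in both orders and set $f_\sigma(\Pbot):=0$. The
digraph $\Gamma(f)$ on $P\cup\{\Pbot\}$ has an arc $a\to b$ whenever
\[
  a\prec_\sigma b \quad\text{and}\quad f_\sigma(a)=f_\sigma(b)
  \qquad\text{for some }\sigma.
\]
We call $f$ \Defn{rooted} if every element can be reached from $\Pbot$. The
following is an instance of the familiar description of the least solution of a
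system of difference constraints; see~\cite{FK} for the lattice structure of
such systems.

\begin{lem}\label{lem:least}
Let $\varphi$ be the difference of a monotone pair. Among the monotone pairs
with difference $\varphi$ there is a pointwise least one, $f^\varphi$. It is the
only rooted one, and it is integral if $\varphi$ is.
\end{lem}
\begin{proof}
The pairs in question form a closed set that is stable under pointwise minima.
Hence a pair that minimizes the sum of all values is least. If $\varphi$ is
integral, the set is also stable under rounding down, so $f^\varphi$ is integral.

Suppose that $f$ is not rooted, and let $A$ be the set of unreachable elements.
No arc enters $A$, so we may subtract $\varepsilon\1_A$ from both $f_+$ and
$f_-$. Hence $f^\varphi$ is rooted. Conversely, let $f$ be rooted and put
$d:=f_+-f^\varphi_+=f_--f^\varphi_-\ge0$. Along an arc $a\to b$ of $\Gamma(f)$ we
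have $d(b)=f_\sigma(a)-f^\varphi_\sigma(b)\le d(a)$ for some $\sigma$. Since
$d(\Pbot)=0$, we get $d=0$.
\end{proof}

A \Defn{representation} of a point $x=(\varphi,s_+,s_-)$ is a vector
$\lambda\in\R_{\ge0}^{\Birk(\dP)}$ with $x=\sum_J\lambda_J\vo_J$. It yields the
monotone pair $f_\sigma=\sum_{J\in\Birk(P_\sigma)}\lambda_J\1_J$, which has
difference $\varphi$ and satisfies $f_\sigma\le s_\sigma$. Conversely, each such
pair comes from exactly one representation supported on a pair of chains $C$.
Namely, $\lambda_J$ is the length of
$\{r\in[0,s_\sigma) : \{f_\sigma>r\}=J\}$. This representation is integral if
$f$ and $s_\pm$ are.

In this situation $\Gamma(f)$ depends only on $C$, and we write $\Gamma(C)$.
There is an arc $a\to b$ if and only if, for some $\sigma$, we have
$a\prec_\sigma b$ and no member of $C_\sigma$ contains $b$ but not $a$. Deleting
filters can only add arcs. Hence the pairs of chains with rooted digraph form a
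simplicial complex $\Dr(\dP)$, the \Defn{rooted complex}. It contains every
$J\in\Birk(\dP)$ as a vertex.

An element $b\in P$ has no incoming arc if and only if it is minimal in a member
of $C_+$ and in a member of $C_-$. Therefore
\begin{equation}\label{eqn:ni}
  C\in\Dni(\dP) \quad\Longleftrightarrow\quad
  \text{every $b\in P$ has an incoming arc in $\Gamma(C)$.}
\end{equation}
In particular, $\Dr(\dP)\subseteq\Dni(\dP)$.

\begin{prop}\label{prop:unique}
Every point $x$ in the cone over $\Ord(\dP)$ has exactly one representation with
support in $\Dr(\dP)$. It is integral if $x$ is, and it is the unique
representation that minimizes
\[
  \omega(\lambda) \ := \ \sum_{J\in\Birk(\dP)}\lambda_J\sqrt{|J|}.
\]
\end{prop}
\begin{proof}
Since $x=(\varphi,s_+,s_-)$ has some representation, the least pair satisfies
$f^\varphi_\sigma\le s_\sigma$. Existence, uniqueness, and integrality now follow
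from Lemma~\ref{lem:least}.

Let $\lambda$ minimize $\omega$. If its support contained incomparable filters
$J,J'$ of the same poset, then shifting weight to $J\cap J'$ and $J\cup J'$ would
decrease $\omega$, by strict concavity of the square root. So the support is a
pair of chains, and
\[
  \omega(\lambda) \ = \ \sum_{\sigma=\pm}\int_0^\infty\sqrt{|\{f_\sigma>r\}|}\,dr .
\]
The right-hand side is strictly increasing in $f$. Thus $f=f^\varphi$.
\end{proof}

\subsection{The transfer theorem}
Let $|\Dr(\dP)|\subseteq\Ch(\dP)$ be the union of the simplices
$\conv(\vc_J:J\in C)$ for $C\in\Dr(\dP)$.

\begin{thm}\label{thm:transfer}
Let $\dP$ be any double poset.
\begin{enumerate}
\item[(i)] The simplices $\conv(\vo_J:J\in C)$ for $C\in\Dr(\dP)$ form a regular
  unimodular triangulation of $\Ord(\dP)$.
\item[(ii)] The map $\Psi$ takes $\Ch(\dP)$ onto $\Ord(\dP)$. It restricts to a
  piecewise linear homeomorphism $|\Dr(\dP)|\to\Ord(\dP)$ that is a bijection on
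  the lattice points of every dilate.
\item[(iii)] If $\dP$ is compatible, then $\Dr(\dP)=\Dni(\dP)$. Otherwise, some
  edge of $\Dni(\dP)$ is missing from $\Dr(\dP)$ and $\Psi$ is not injective on
  $\Ch(\dP)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By the uniqueness in Proposition~\ref{prop:unique}, these polytopes are
simplices and their relative interiors partition $\Ord(\dP)$. By minimality,
they are the cells of the regular subdivision with heights $\sqrt{|J|}$. Every
lattice point in the cone over such a simplex is an integer combination of its
vertices, so the simplices are unimodular.

(ii) Let $C\in\Dni(\dP)$ and $(g,s_+,s_-)=\sum_{J\in C}\lambda_J\vc_J$ with
$\lambda\ge0$. Non-interference gives
$g^\sigma=\sum_{J\in C_\sigma}\lambda_J\1_{\min J}$. Stanley's map
$\psi_{P_\sigma}$ sends this to $\sum_{J\in C_\sigma}\lambda_J\1_J$. Thus $\Psi$
is linear on each simplex of $\Dni(\dP)$ and maps $\vc_J$ to $\vo_J$. The claim
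follows from (i) and the unimodularity of $\Dni(\dP)$.

(iii) If $\dP$ is compatible, then $\Gamma(C)$ is acyclic. For $C\in\Dni(\dP)$,
following arcs backwards from any element leads to $\Pbot$ by~\eqref{eqn:ni}.

Otherwise, the digraph $\prec_+\cup\prec_-$ on $P$ has a directed cycle. Let $J$
be the set of elements reachable from this cycle. Then $J$ is a filter of both
posets, and none of its elements is minimal in $J$ for both orders. Hence the
two copies of $J$ form an edge $C$ of $\Dni(\dP)$. No arc of $\Gamma(C)$ enters
$J$, so $C$ is not rooted. Since the proper subset $|\Dr(\dP)|$ already maps
onto $\Ord(\dP)$, the map $\Psi$ is not injective.
\end{proof}

\subsection{Volumes and Ehrhart polynomials}
The \Defn{$h^*$-vector} of a $d$-dimensional lattice polytope lists the
coefficients of its Ehrhart series multiplied by $(1-t)^{d+1}$. It equals the
$h$-vector of any unimodular triangulation~\cite{BM}. We also use Stanley's
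monotonicity theorem~\cite{Mono}: if $\Delta'\subseteq\Delta$ are Cohen--Macaulay
complexes of equal dimension, then $h_i(\Delta')\le h_i(\Delta)$ for all $i$.

\begin{cor}
For every double poset, $h^*_i(\Ord(\dP))\le h^*_i(\Ch(\dP))$ for all $i$.
Moreover, the following are equivalent: $\dP$ is compatible; the two polytopes
have the same $h_2^*$; they have the same volume; they have the same Ehrhart
polynomial.
\end{cor}
\begin{proof}
The complexes $\Dr(\dP)\subseteq\Dni(\dP)$ are balls of dimension $n+1$, which
gives the inequalities. They have the same vertices, so the difference of their
$h_2$ is the number of missing edges. The normalized volume is $\sum_ih_i^*$.
Now apply Theorem~\ref{thm:transfer}(iii).
\end{proof}

A \Defn{split extension} of $\dP$ is a partition $P=S_+\uplus S_-$ together with
linear extensions $\tau_\sigma$ of $(S_\sigma,\preceq_\sigma)$. By the
construction in~\cite[Cor.~4.1]{CFS}, split extensions index the maximal faces
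of $\Dni(\dP)$: the chain $C_\sigma$ consists of the filters of $P_\sigma$
generated by the final segments of $\tau_\sigma$. For $a\notin S_\sigma$, let the
\Defn{parent} $\pi(a)$ be the last element $b$ of $\tau_\sigma$ with
$b\prec_\sigma a$, or $\Pbot$ if there is none.

\begin{cor}
The normalized volume of $\Ord(\dP)$ is the number of split extensions whose
parent map has no cycle.
\end{cor}
\begin{proof}
Let $f$ be the monotone pair of an interior point of the simplex of a split
extension. Then $f_\sigma$ is positive and strictly increasing along
$\tau_\sigma$, and $f_\sigma(a)=f_\sigma(\pi(a))$ for $a\notin S_\sigma$. So
$\pi(a)\to a$ is an arc of $\Gamma(f)$, and any other arc into $a$ starts at an
element with the same parent. Hence $a$ is reachable from $\Pbot$ if and only if
some iterate of $\pi$ takes it to $\Pbot$.
\end{proof}

\begin{example}
The double poset $(\{1,2\},\le,\ge)$ has four split extensions. Only the one with
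$S_+=\{1\}$ and $S_-=\{2\}$ has a cycle. This explains the normalized volumes $4$
and $3$ of the octahedron $\Ch(\dP)$ and the prism $\Ord(\dP)$ found
in~\cite[Sect.~4.1]{CFS}.
\end{example}

\section{Gr\"obner bases}\label{sec:GB}

\subsection{A degree bound}
Let $I_\dP\subset\mathbb{C}[x_J:J\in\Birk(\dP)]$ be the toric ideal of the points
$\vo_J$, and fix a term order that refines $\omega$. Let $\kappa(\dP)$ be the
largest size of a strong component of the digraph $\prec_+\cup\prec_-$. Thus
$\kappa(\dP)=1$ if and only if $\dP$ is compatible.

\begin{thm}\label{thm:GB}
For every double poset, the reduced Gr\"obner basis of $I_\dP$ consists of the
binomials $\prod_{J\in C}x_J-x^\lambda$. Here $C$ ranges over the minimal
non-faces of $\Dr(\dP)$, and $\lambda$ is the representation of
$\sum_{J\in C}\vo_J$ with support in $\Dr(\dP)$. Each binomial is quadratic or
has degree at most
\[
  \min\bigl(\kappa(\dP),\ \lfloor n/2\rfloor+1\bigr).
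\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:unique}, the standard monomials are those supported on
faces of $\Dr(\dP)$. This proves the first claim.

Let $C$ be a minimal non-face with $|C|\ge3$. Any two of its members form a
face, so $C$ is a pair of chains. By minimality, $C$ contains no empty filter.
The chain $C_\sigma=\{J_1\subset\dots\subset J_r\}$ cuts $P\cup\{\Pbot\}$ into
the \emph{levels} $J_i\setminus J_{i-1}$ for $1\le i\le r+1$, where
$J_0=\emptyset$ and $J_{r+1}=P\cup\{\Pbot\}$. Call $J_i\setminus J_{i-1}$ the
upper and $J_{i+1}\setminus J_i$ the lower level of $J_i$. Let $M$ be the
bipartite multigraph whose nodes are the levels of $C_+$ and of $C_-$, and in
which each element of $P\cup\{\Pbot\}$ is an edge joining its two levels. The
ends of an arc of $\Gamma(C)$ are adjacent edges of $M$.

Let $R$ be the set of elements reachable from $\Pbot$ in $\Gamma(C)$. Let $A$ be
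a strong component outside $R$ that no arc enters. Both $R$ and $A$ are
connected sets of edges of $M$. Deleting any $J\in C$ makes the digraph rooted,
so it creates an arc leaving $R$ and an arc entering $A$. All new arcs run from
the lower to the upper level of $J$. Hence $R$ meets the lower and $A$ the upper
level of every $J\in C$. So each of $R$ and $A$ is incident to at least $|C|$
nodes of $M$. It follows that $|C|\le|R|+1$ and $|A|\ge2$.

Take a shortest directed cycle of $\Gamma(C)$ in $A$. By transitivity, its arcs
alternate between the two orders. Its elements therefore form a closed trail in
$M$. So the edge set $A$ is not a tree, and $|C|\le|A|\le\kappa(\dP)$. Finally,
$2|C|\le|A|+|R|+1\le n+2$.
\end{proof}

\subsection{Two total orders}
For $k\ge1$, let $\dP_k$ be the double poset on $n=2k+1$ elements with
\begin{align*}
  &a\prec_+b_1\prec_+c_1\prec_+b_2\prec_+c_2\prec_+\dots\prec_+b_k\prec_+c_k,\\
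  &c_1\prec_-\dots\prec_-c_k\prec_-b_1\prec_-\dots\prec_-b_k\prec_-a.
\end{align*}

\begin{thm}
The toric ideals of $\Ord(\dP_k)$ and of the twinned order polytope of $\dP_k$
both have a minimal generator of degree $k+1=\lfloor n/2\rfloor+1$. Every
triangulation of $\Ord(\dP_k)$ without new vertices has a minimal non-face with
$k+1$ elements.
\end{thm}
\begin{proof}
Put $\varphi(a)=0$, $\varphi(b_i)=i-1$, and $\varphi(c_i)=i$. Let $f$ be a
monotone pair with difference $\varphi$ and $f_-(c_k)=0$. Then $f_-(c_i)=0$ for
all $i$, and
\[
  f_-(a)=f_+(a)\le f_+(b_1)=f_-(b_1)\le\dots\le f_-(b_k)\le f_-(a).
\]
So these values all equal some $\varepsilon$, with
$0\le\varepsilon\le f_+(c_1)=1$. The number $\varepsilon$ determines $f$.

Every representation of $(\varphi,k,1)$ has $f_+(c_k)\le k$ and hence
$f_-(c_k)=0$. Since both orders are total, $f$ determines the representation.
Write $\langle q\rangle_\sigma$ for the principal filter of $q$ in $P_\sigma$.
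We find that the representations are exactly those with weight $1-\varepsilon$
on each member of $C^0$ and weight $\varepsilon$ on each member of $C^1$, for
$0\le\varepsilon\le1$, where
\[
  C^0=\{\langle c_1\rangle_+,\dots,\langle c_k\rangle_+,\emptyset_-\},\qquad
  C^1=\{\langle a\rangle_+,\langle b_2\rangle_+,\dots,\langle b_k\rangle_+,
  \langle b_1\rangle_-\}.
\]
Thus exactly two monomials have multidegree $(\varphi,k,1)$, and they are
coprime. Their difference is therefore not generated by binomials of lower
degree.

Moreover, the smallest face containing $\frac1{k+1}(\varphi,k,1)$ has vertex set
$C^0\uplus C^1$, and these vertices satisfy only one affine dependence. So they
form a circuit with parts $C^0$ and $C^1$. Each of the two triangulations of a
circuit has one of the parts as a minimal non-face.

For the twinned order polytope, the two empty filters are identified. Monomials
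of degree $k+1$ over $\varphi$ now correspond bijectively to integral monotone
pairs with difference $\varphi$ and $\max f_++\max f_-\le k+1$. The left-hand
side is at least $k+2f_-(c_k)$, so again $f_-(c_k)=0$. We obtain the same two
coprime monomials.
\end{proof}

The conjecture in~\cite{HM} is phrased for order ideals, and reversing both
orders of $\dP_2$ gives a counterexample in that convention.

\section{Face numbers}\label{sec:faces}

We count nonempty faces, including the polytope itself. Write $\Df Q:=Q-Q$ for
the \Defn{difference body} of a polytope $Q$. A face of $\Ord(\dP_\circ)$ either
lies in one of the two facets $s_\pm=0$, or it meets the slice $s_+=s_-$ in a
face of one dimension less. This slice is a scaled copy of $\Df\Ord(P)$. Hence,
with $f_{-1}:=0$,
\begin{equation}\label{eqn:cayley}
  f_i(\Ord(\dP_\circ)) \ = \ 2f_i(\Ord(P))+f_{i-1}(\Df\Ord(P)),
\end{equation}
and likewise for chain polytopes.

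\begin{thm}\label{thm:faces}
\leavevmode
\begin{enumerate}
\item[(i)] For every poset, \eqref{eqn:conj} holds for $i\le2$, with equality for
  $i\le1$.
\item[(ii)] For every $m\ge3$ there are $c>0$ and posets $P_{m,N}$ with
  $4m+1+2m(m+7)N$ elements and no chain of four elements such that, for
  $P=P_{m,N}$,
  \[
    \frac{f_i(\Ord(\dP_\circ))}{f_i(\Ch(\dP_\circ))} \ \ge \
    \frac{c}{N^i}\Bigl(\frac76\Bigr)^N
    \qquad\text{for } 3\le i\le m\le N.
  \]
\item[(iii)] There are posets with
  $\sum_if_i(\Ord(\dP_\circ))>\sum_if_i(\Ch(\dP_\circ))$.
\end{enumerate}
\end{thm}

\subsection{Faces of dimension at most two}
For an order ideal $I\subseteq P$, the \Defn{chain--order polytope} $Q_I$ is
given by $x\ge0$ and the inequalities
\begin{equation}\label{eqn:QI}
  x(K):=\sum_{a\in K}x_a \ \le \ x_b .
\end{equation}
Here $b\in(P\setminus I)\cup\{\Ptop\}$, where $\Ptop$ is a new maximum with
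$x_{\Ptop}=1$. The set $K$ lies strictly below $b$ and is either a nonempty chain
in $I$ or a single element of $P\setminus I$. We have $Q_\emptyset=\Ord(P)$ and
$Q_P=\Ch(P)$, and all vertices of $Q_I$ lie in $\{0,1\}^P$~\cite{FF}.

For $x\in Q_I$, let $\Up(x)$ be the set of $q\in P$ with
$x+\varepsilon\e_q\in Q_I$ for small $\varepsilon>0$. Define $\Dn(x)$ in the same
way with $-\varepsilon$. These sets are constant on the relative interior of a
face $F$, and we write $\Up(F)$ and $\Dn(F)$. The faces of $\Df Q_I$ are in
bijection with the \Defn{antipodal} pairs $(F,F')$, that is, the pairs of faces
on which some linear function attains its maximum and its minimum, respectively.

\begin{lem}\label{lem:antipodal}
Faces $F,F'$ of $Q_I$ are antipodal if and only if the sets $\Up(F)\cap\Up(F')$
and $\Dn(F)\cap\Dn(F')$ are equal. If $W$ is this common set, then the direction
spaces satisfy $\lin F\cap\lin F'=\R^W$, and so
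$\dim(F-F')=\dim F+\dim F'-|W|$.
\end{lem}
\begin{proof}
The pair is antipodal if and only if the relative interiors of the normal cones
$N(F)$ and $-N(F')$ meet. By the separation theorem, this is equivalent to
$T\cap T'\subseteq\lin F\cap\lin F'$, where $T,T'$ are the cones of feasible
directions at $F,F'$. This inclusion forces the two sets to be equal.

Conversely, suppose that both sets equal $W$. Then
$\R^W\subseteq\lin F\cap\lin F'$, and it suffices to show that every
$y\in T\cap T'$ that vanishes on $W$ is zero. If $y$ has a negative entry, choose
$q$ minimal with $y_q<0$. The inequality $x_q\ge0$ is tight on neither face.
Neither is an inequality~\eqref{eqn:QI} with $b=q$, as it would give
$y(K)\le y_q<0$. So $q\in\Dn(F)\cap\Dn(F')=W$, a contradiction.

Thus $y\ge0$. If $y\ne0$, choose $q$ maximal with $y_q>0$. A tight
inequality~\eqref{eqn:QI} with $q\in K$ would give $y_b>0$ for some $b\succ q$,
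where $y_{\Ptop}=0$. So $q\in\Up(F)\cap\Up(F')=W$, again a contradiction.
\end{proof}

\begin{prop}\label{prop:step}
Let $p$ be minimal in $P\setminus I$, and put $Q=Q_I$ and $Q'=Q_{I\cup\{p\}}$.
Then $f_0(\Df Q)=f_0(\Df Q')$ and $f_1(\Df Q)\le f_1(\Df Q')$.
\end{prop}
\begin{proof}
Let $B$ be the chain--order polytope of $P\setminus\{p\}$ for the ideal $I$. For
$x\in B$, let $L(x)$ be the maximum of $x(K)$ over all chains $K$ strictly below
$p$, including the empty one. Let $U(x)$ be the minimum of $x_b$ over $b\succ p$,
including $\Ptop$. Then $0\le L\le U\le1$ on $B$ and, as
in~\cite[Sect.~3]{Fourier},
\[
  Q=\{(x,s):x\in B,\ L(x)\le s\le U(x)\},\qquad
  Q'=\{(x,s):x\in B,\ 0\le s\le U(x)-L(x)\}.
\]
Let $X(x)$ be the set of elements on chains that attain $L(x)$, and let
$Y(x):=\{b\in P:b\succ p,\ x_b=U(x)\}$. Note that
\begin{equation}\label{eqn:full}
  L(x)=0\ \Rightarrow\ X(x)=\{q:q\prec p\},\qquad
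  U(x)=1\ \Rightarrow\ Y(x)=\{q\in P:q\succ p\}.
\end{equation}
The functions $L$ and $U$ are nondecreasing. They depend only on the coordinates
below and above $p$, respectively. Together with $L\le U$ on $B$, this gives the
following table for the endpoints of the fiber over $x$. The element $p$ is
disregarded, and $\Up(x),\Dn(x)$ refer to $B$.
\[
\begin{array}{l|ll}
  & \Up & \Dn\\ \hline
  \text{top in }Q & \Up(x) & \Dn(x)\setminus Y(x)\\
  \text{bottom in }Q & \Up(x)\setminus X(x) & \Dn(x)\\
  \text{top in }Q' & \Up(x)\setminus X(x) & \Dn(x)\setminus Y(x)\\
  \text{bottom in }Q' & \Up(x) & \Dn(x)
\end{array}
\]

\emph{Step 1: Reduction.}
Call a face $F$ of $Q$ or $Q'$ \emph{top} if $p\notin\Up(F)$ and \emph{bottom}
if $p\notin\Dn(F)$. Call it \emph{vertical} if it is both or neither. The set
$\{L=U\}$ is a union of faces of $B$ on which $L$ and $U$ are affine. Hence the
vertical faces are the preimages of the faces of $B$. Corresponding vertical
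faces of $Q$ and $Q'$ have the same dimension and the same sets $\Up$ and $\Dn$;
over $\{L=U\}$ this follows from the table.

By Lemma~\ref{lem:antipodal}, an antipodal pair is of type (top, bottom), is of
type (bottom, top), or consists of vertical faces. A pair of both of the first
two types is also of the third. So it suffices to compare the numbers of
antipodal pairs of type (top, bottom).

Fix $W\subseteq P\setminus\{p\}$ and $x,y\in B$. Put
$S^\uparrow=\Up(x)\cap\Up(y)$ and $S^\downarrow=\Dn(x)\cap\Dn(y)$. For
$z\in\{x,y\}$, let $\xi(z),\eta(z)\in\{0,1\}$ indicate the conditions
\[
  S^\uparrow\setminus X(z)=W \qquad\text{and}\qquad S^\downarrow\setminus Y(z)=W,
\]
respectively. Consider the smallest faces containing the top point over $x$ and
the bottom point over $y$. In $Q$ they are antipodal with common set $W$ if and
only if $\xi(y)\eta(x)=1$. In $Q'$ the condition is $\xi(x)\eta(x)=1$. If both
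assignments of $x$ and $y$ to top and bottom are counted, then the surplus of
$Q'$ over $Q$ is
\[
  \rho(x,y) \ = \ (\xi(x)-\xi(y))\,(\eta(x)-\eta(y)).
\]
If $\rho(x,y)\ne0$, then $S^\uparrow$ contains an element below $p$ and
$S^\downarrow$ contains an element above $p$. Therefore
\begin{equation}\label{eqn:rho}
  \rho(x,y)\ne0 \quad\Longrightarrow\quad U>0 \text{ and } L<1
  \text{ at both $x$ and $y$.}
\end{equation}

\emph{Step 2: Two vertices, or two parallel edges.}
As all polytopes have $0/1$-vertices, the vertices of $Q$ and $Q'$ are the top
and bottom points over the vertices of $B$. Likewise, the top and the bottom over
an edge of $B$ are edges.

Vertices of the difference body come from two vertices $x,y$ of $B$ with
$W=\emptyset$. Its edges come from an edge and a vertex with $W=\emptyset$, or
from two edges parallel to some $\e_q$ with $W=\{q\}$. In the last case the two
edges project to edges of the unit cube, hence of $B$, and we let $x,y$ be the
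midpoints of the projections.

For two vertices or two parallel edges, one of the functions $L,U$ is integral at
both $x$ and $y$, because at most one of them depends on $x_q$. If
$\rho(x,y)\ne0$, then \eqref{eqn:rho} and \eqref{eqn:full} give $X(x)=X(y)$ or
$Y(x)=Y(y)$, which is absurd. So there is no surplus in these cases. This proves
the claim about $f_0$.

\emph{Step 3: An edge and a vertex.}
Let $E_0$ be the set of edges of $B$, that is, of projections of bottom edges of
$Q'$. Let $E_L$, $E_U$, and $E_{LU}$ be the sets of projections of the bottom
edges of $Q$, the top edges of $Q$, and the top edges of $Q'$, respectively. The
subdivision of $B$ induced by the concave function $U-L$ is the common refinement
of those induced by $L$ and $U$, and it has no new vertices. Hence
$E_0\subseteq E_L\cap E_U$ and $E_L\cup E_U\subseteq E_{LU}$.

On $e\in E_{LU}$ both functions are affine, and at each endpoint $(L,U)$ is
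$(0,0)$, $(0,1)$, or $(1,1)$. A segment $e\in E_L\setminus E_0$ lies in no face
of $B$ on which $L$ is affine. In particular, it lies neither in $\{L=0\}$ nor in
$\{L=U\}$. So its endpoints have values $(0,1)$ and $(1,1)$. In the same way, the
endpoints of $e\in E_U\setminus E_0$ have values $(0,0)$ and $(0,1)$. It follows
that $E_L\cap E_U=E_0$.

Let $x$ be the midpoint of $e\in E_{LU}$, let $y$ be a vertex of $B$, and let
$W=\emptyset$. Now $\xi$ and $\eta$ are nondecreasing in the sets $X$ and $Y$. We
show that the surplus of $(e,y)$ is nonnegative.
\begin{itemize}
\item If $e\in E_0$, the surplus is $\rho(x,y)$. If it is nonzero, then $L(y)=0$
  and $U(y)=1$ by~\eqref{eqn:rho}. By~\eqref{eqn:full}, both factors of $\rho$
  are then negative.
\item If $e\in E_L\setminus E_0$, the surplus is $\xi(x)(\eta(x)-\eta(y))$. This
  is nonnegative because $U(x)=1$.
\item If $e\in E_U\setminus E_0$, the surplus is $(\xi(x)-\xi(y))\eta(x)$. This
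  is nonnegative because $L(x)=0$.
\item Otherwise, $Q$ has no top or bottom edge over $e$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}(i)]
Apply Proposition~\ref{prop:step} along a linear extension of $P$. This gives
$f_0(\Df\Ord(P))=f_0(\Df\Ch(P))$ and $f_1(\Df\Ord(P))\le f_1(\Df\Ch(P))$. The
polytopes $\Ord(P)$ and $\Ch(P)$ have equally many vertices~\cite{Stanley} and
edges~\cite{HLSS}, and $f_2(\Ord(P))\le f_2(\Ch(P))$ by~\cite{FLM}. Now
use~\eqref{eqn:cayley}.
\end{proof}

\subsection{Bridges and tails}
Fix $m\ge2$. The \Defn{core} of $P_{m,N}$ consists of an element $p$ and a set
$V$ of $4m$ elements $a_j,b_j,c_j,d_j$ for $1\le j\le m$, with
\[
  a_j\prec p\prec b_l,\qquad a_j\prec d_j,\qquad c_j\prec b_j
  \qquad\text{for all } j,l.
\]
The $m^2+m$ pairs $(a_j,b_l)$ and $(c_j,d_j)$ are called \Defn{marked}. We attach
two sorts of \Defn{gadgets}, each on its own new elements.
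\begin{itemize}
\item Each marked pair $(u,v)$ receives $N$ \Defn{bridges}
  $u\prec q_1\succ q_2\prec v$.
\item Each $u\in V$ receives $N$ \Defn{tails}. A tail is
  $u\prec q_1\succ q_2\prec q_3$ if $u$ is minimal, and
  $u\succ q_1\prec q_2\succ q_3$ if $u$ is maximal.
\end{itemize}
This defines $P=P_{m,N}$. Every element other than $p$ is minimal or maximal, so
the comparability graph $G$ of $P\setminus\{p\}$ is bipartite. Put
\[
  \alpha=\max_j x_{a_j}^+,\qquad \beta=\max_j x_{a_j}^-,\qquad
  \gamma=\max_j x_{b_j}^+,\qquad \delta=\max_j x_{b_j}^-.
\]

The polytope $\Ch(P)$ lies over $\Ch(P\setminus\{p\})$ with fibers
$[0,1-\alpha-\gamma]$. After replacing $x_v$ by $1-x_v$ for all maximal $v$, the
polytope $\Ord(P)$ lies over the same base with fibers $[\alpha,1-\gamma]$.
Suppose that $x=x'-x''$ with $x',x''$ in the base. Replacing $x',x''$ by
$x^+,x^-$ keeps both in the base and can only enlarge their fibers. Hence both
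difference bodies are given by
\[
  |x_u|\le1 \quad\text{for } u\ne p,\qquad
  |x_u+x_v|\le1 \quad\text{for } uv\in E(G),
\]
together with
\begin{align}
  \alpha+\delta-1 &\ \le \ x_p \ \le \ 1-\beta-\gamma &&\text{for }\Df\Ord(P),
  \label{eqn:DO}\\
  \beta+\delta-1 &\ \le \ x_p \ \le \ 1-\alpha-\gamma &&\text{for }\Df\Ch(P).
  \label{eqn:DC}
\end{align}
We read the last two lines as systems of linear inequalities.

In each case, the inequalities in the core coordinates alone define the
\Defn{core polytope}. The fiber over one of its points $z$ is the product of $N$
copies of $H(z_u,z_v)$ for each marked pair and $N$ copies of $T(z_u)$ for each
$u\in V$, where
\begin{align*}
  H(r,s) &:= \{y\in[-1,1]^2 : |r+y_1|,\ |y_1+y_2|,\ |y_2+s|\le1\},\\
  T(r) &:= \{y\in[-1,1]^3 : |r+y_1|,\ |y_1+y_2|,\ |y_2+y_3|\le1\}.
\end{align*}

\begin{lem}\label{lem:gadgets}
Let $r,s\in[-1,1]$. The polytope $H(r,s)$ is a hexagon if $|r|,|s|,|r+s|<1$, and
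it has at most $5$ vertices otherwise. The polytope $T(r)$ has $14$ vertices and
$10$ facets if $0<|r|<1$. Otherwise, it has at most $12$ vertices and at most
$10$ facets.
\end{lem}
\begin{proof}
We obtain $H(r,s)$ from the box $[r^--1,1-r^+]\times[s^--1,1-s^+]$ by imposing
$|y_1+y_2|\le1$. If $r^++s^+<1$ and $r^-+s^-<1$, this cuts off two opposite
corners and leaves a hexagon. Otherwise, one of the two inequalities is
redundant.

For $T(r)$ we may assume $r\ge0$. Then $T(r)$ is given by $|y_2|\le1$ and
\[
  y_2^--1\le y_1\le1-\max(r,y_2),\qquad y_2^--1\le y_3\le1-y_2^+ .
\]
These are ten linear inequalities. At a vertex, each of $y_1,y_3$ attains one of
its two bounds, and $y_2$ is $\pm1$ or a breakpoint of one of the attained
bounds.

Let $0<r<1$. The upper bound on $y_1$ breaks at $r$ and the other three bounds
break at $0$. Both intervals always have positive length. This gives
$8+2+2+1+1=14$ vertices and ten facets. For $r\in\{0,1\}$, the only breakpoint in
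$(-1,1)$ is $0$, which leaves at most $8+4$ vertices.
\end{proof}

Call a core point $z$ \Defn{good} if $0<|z_u|<1$ for all $u\in V$ and
$|z_u+z_v|<1$ for all marked pairs. The fiber over $z$ has $w(z)^N$ vertices,
where $w(z)$ does not depend on $N$. By Lemma~\ref{lem:gadgets},
\[
  w(z)=\Lambda:=6^{m^2+m}14^{4m}\ \text{ if $z$ is good},\qquad
  w(z)\le\tfrac67\Lambda\ \text{ otherwise}.
\]
The \Defn{carrier} of a point is the smallest face that contains it.

\begin{lem}\label{lem:lift}
Let $x$ be a point of $\Df\Ord(P)$ or $\Df\Ch(P)$ over a good point $z$. The
dimension of the carrier of $x$ is the dimension of its carrier in the fiber plus
the dimension of the carrier of $z$ in the core polytope.
\end{lem}
\begin{proof}
We must extend any motion of $z$ within its carrier to the gadgets, so that tight
inequalities stay tight. Call an edge $uv$ of $G$ tight if $|x_u+x_v|=1$. In each
gadget, propagate the change of $z_u$ with alternating signs along the maximal
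path of tight edges that starts at $u$. Since $z_u\notin\Z$, no coordinate on
this path is $\pm1$. In a bridge, the paths from the two ends do not meet,
because three tight edges would make $z_u+z_v$ an odd integer.
\end{proof}

The marked pairs are chosen so that, at a good point,
\begin{equation}\label{eqn:opposite}
  |z_{a_j}+z_{d_j}|=|z_{b_j}+z_{c_j}|=1 \quad\Longrightarrow\quad
  z_{a_j}z_{b_j}<0.
\end{equation}
Indeed, otherwise all four coordinates have the same sign, and
$|z_{a_j}+z_{b_j}|+|z_{c_j}+z_{d_j}|=2$. Now \eqref{eqn:DO} couples positive
$a$'s with negative $b$'s, whereas \eqref{eqn:DC} couples only equal signs. This
has the following consequence.

\begin{lem}\label{lem:core}
The core polytope of $\Df\Ord(P)$ has a good point with a $2$-dimensional
carrier. In the core polytope of $\Df\Ch(P)$, the carrier of every good point has
dimension at least $m$.
\end{lem}
\begin{proof}
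For the first claim take $z_{a_j}=z_{d_j}=\frac12$, $z_{b_j}=z_{c_j}=-\frac12$,
and $z_p=0$. This point is good. The tight inequalities are
\[
  z_p\ge z_{a_j}-z_{b_l}-1,\qquad z_{a_j}+z_{d_j}\le1,\qquad
  z_{b_j}+z_{c_j}\ge-1
\]
for all $j,l$. As equations, they leave exactly the two parameters $z_{a_1}$ and
$z_{b_1}$.

Now let $z$ be a good point for $\Df\Ch(P)$. Then $\alpha+\gamma<1$ and
$\beta+\delta<1$, so at most one of the bounds in~\eqref{eqn:DC} is attained. By
central symmetry, we may assume that the lower one is not. Fix $j$. If
$|z_{a_j}+z_{d_j}|<1$, then $z_{d_j}$ occurs in no tight inequality. The same
holds for $z_{c_j}$ if $|z_{b_j}+z_{c_j}|<1$. Otherwise, one of
$z_{a_j},z_{b_j}$ is negative by~\eqref{eqn:opposite}. It then occurs in no tight
inequality that involves $p$. So $\e_{a_j}-\e_{d_j}$ or $\e_{b_j}-\e_{c_j}$ is
parallel to the carrier. The directions found for different $j$ have disjoint
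supports.
\end{proof}

\subsection{Counting faces}
A \Defn{pattern} of a gadget over $z$ is the set of its inequalities that are
tight at some point of its fiber. Patterns correspond to the faces of that fiber.
The \Defn{type} of $z$ records the tight core inequalities and, for each of the
$m^2+5m$ kinds of gadget, the family of its patterns over $z$. The number of
types does not depend on $N$. A face is determined by its tight core inequalities
and one pattern for each gadget. All implied constants below depend only on $m$.

\begin{proof}[Proof of Theorem~\ref{thm:faces}(ii)]
Let $3\le i\le m\le N$. Let $z$ be the good point for $\Df\Ord(P)$ from
Lemma~\ref{lem:core}. Choose an edge in each of $i-3$ fixed hexagonal factors of
its fiber and a vertex in every other factor. This gives $\Lambda^N$ faces of the
fiber of dimension $i-3$. By Lemma~\ref{lem:lift}, they determine as many faces
of $\Df\Ord(P)$ of dimension $i-1$. By~\eqref{eqn:cayley},
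\[
  f_i(\Ord(\dP_\circ)) \ \ge \ \Lambda^N .
\]

Now take a relative interior point of an $(i-1)$-face of $\Df\Ch(P)$. Since
$i-1<m$, its core part $z$ is not good by Lemmas~\ref{lem:lift}
and~\ref{lem:core}. In all but at most $i-1$ gadgets, its pattern is that of a
vertex. Summing over the types gives
\[
  f_{i-1}(\Df\Ch(P))=O\bigl(N^{i-1}(\tfrac67\Lambda)^N\bigr).
\]
The same count applies to $\Ch(P)$. There the fiber of a bridge is given by five
inequalities in $\R^2$, and that of a tail by six inequalities in $\R^3$. These
fibers have at most $5$ and $8$ vertices, respectively. Hence
$f_i(\Ch(P))=O(N^i(\frac67\Lambda)^N)$, and \eqref{eqn:cayley} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}(iii)]
Take $m=2$. By Lemma~\ref{lem:gadgets} and Euler's formula, the fiber over a good
point has $\Theta^N$ faces, where $\Theta=13^647^8$. All other fibers, including
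those of $\Ch(P)$, have $o(\Theta^N)$ faces. Two different types of good points
share only $o(\Theta^N)$ faces: either their tight core inequalities differ, or
some kind of gadget has two different families of patterns of equal size.
By~\eqref{eqn:cayley}, the total numbers of faces of the two double polytopes are
therefore
\[
  (\nu_\Ord+o(1))\,\Theta^N \qquad\text{and}\qquad (\nu_\Ch+o(1))\,\Theta^N,
\]
where $\nu_\Ord$ and $\nu_\Ch$ count the types of good points. (For $\Ord(P)$
itself, the fibers of the gadgets are those of $\Ch(P)$.)

By the proof of Lemma~\ref{lem:gadgets}, the patterns over a good point depend
only on the signs of the $z_u$ for $u\in V$. They also determine these signs,
since $z_u+y_1\le1$ can be tight in a tail only for $z_u\ge0$.

Fix the signs of $z_{a_1},z_{a_2},z_{b_1},z_{b_2}$. The coordinate $z_{d_j}$ has
three possible states: the edge $a_jd_j$ is tight, or it is not tight and
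$z_{d_j}$ has either sign. The same holds for $z_{c_j}$ and the edge $c_jb_j$.
Taking the coordinates in non-tight states close to $0$, we see that the only
obstruction is~\eqref{eqn:opposite}. So there are $9$ joint states if
$z_{a_j}z_{b_j}<0$ and $8$ otherwise, whatever the absolute values of $z_{a_j}$
and $z_{b_j}$ are.

Finally, $z_p$ lies strictly between its bounds or attains exactly one of them.
In the latter case, the type records which terms attain the two maxima in that
bound. For $\alpha$ there are $n_\alpha=3$ possibilities if $z_{a_1},z_{a_2}>0$,
and $n_\alpha=1$ otherwise. Define $n_\beta,n_\gamma,n_\delta$ likewise. For
$\Df\Ord(P)$ there are $1+n_\alpha n_\delta+n_\beta n_\gamma$ states of $p$, and
for $\Df\Ch(P)$ there are $1+n_\alpha n_\gamma+n_\beta n_\delta$. The difference
is
\[
  -(n_\alpha-n_\beta)(n_\gamma-n_\delta).
\]
It vanishes unless the two $a$'s have a common sign and the two $b$'s have a
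common sign. It is $4$ if these signs are opposite and $-4$ if they agree. Hence
\[
  \nu_\Ord-\nu_\Ch \ = \ 2\cdot4\cdot9^2-2\cdot4\cdot8^2 \ = \ 136 \ > \ 0,
\]
and $P_{2,N}$ has the desired property for large $N$.
\end{proof}

These posets are large, and we do not know the size of a smallest counterexample
to~\eqref{eqn:conj}. Our results also leave open the comparison in fixed
codimension. For facets, equality is shown in~\cite{CFS}.

\end{document}
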